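\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title[The complexity of packing unit fractions]{The complexity of\\ packing unit fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bar-Noy, Ladner, and Tamir showed that unit fractions can be packed into bins of
size 1, in polynomial time, with at most one bin more than necessary. They asked
whether it is NP-hard to find an optimal packing. We show that it is, in the
strong sense, even for two bins and for distinct fractions smaller than any fixed
bound. In particular, it is NP-complete to decide whether a given subset of
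$\{1,\dots,N\}$ contains the denominators of an Egyptian fraction for~$1$. We
solve this last problem in time $\exp((1+o(1))\sqrt N)$, and we show that, under
the Exponential Time Hypothesis, the exponent is best possible up to a constant
factor.
\end{abstract}

\maketitle

\section{Introduction}
Writing $1$ as a sum of distinct unit fractions is easy until one is told which
denominators may be used. For a finite set or list $A$ of positive integers, let
\[
R(A)=\sum_{a\in A}\frac1a.
\]
Much is known about conditions that force a set to have a subset $B$ with
$R(B)=1$. Croot \cite{C2} showed that some class of any finite coloring of the
integers greater than $1$ has such a subset, and Bloom \cite{B} showed the same
for any set of positive upper density. For a given finite set, Martin and Shi
\cite{MS} have a practical algorithm that finds all such subsets.

The same sums occur in bin packing. Given a list $A$, one is to place items of
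sizes $1/a$, for $a\in A$, in as few bins of size $1$ as possible. This problem
was introduced by Bar-Noy, Ladner, and Tamir \cite{BLT}, under the name
\emph{unit fractions bin packing}, as a relaxation of windows scheduling. At
least $\lceil R(A)\rceil$ bins are needed, and they proved that a greedy
algorithm uses at most $\lceil R(A)\rceil+1$. They left open whether it is NP-hard
to tell which of these two numbers is the optimum. For comparison, bin packing
with arbitrary sizes is strongly NP-hard \cite{GJ}, while a greedy algorithm is
optimal when each denominator divides the next \cite{CGJ}.

We answer their question, already for a fixed number of bins.

\begin{theorem}
\label{th-np}
Fix integers $k\ge2$ and $y\ge1$. It is NP-complete to decide, given a set $A$ of
integers greater than $y$ with $R(A)=k$, whether $A$ can be partitioned into $k$
sets each having reciprocal sum $1$. This holds even if the members of $A$ are
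written in unary.
\end{theorem}

When $R(A)=k$, a packing into $k$ bins has to fill every bin exactly. So unit
fractions bin packing is strongly NP-hard and, unless $\mathrm P=\mathrm{NP}$,
the extra bin in \cite{BLT} cannot be avoided in polynomial time.

The closest earlier result we know of is due to Wojtczak \cite{W}, who proved
that the partition and subset sum problems with \emph{rational} weights are
strongly NP-complete. We use his idea of letting the primes in the denominators
enforce the constraints. His reduction depends on the freedom to choose the
numerators, and one cannot simply replace $a/b$ with $a$ copies of $1/b$, since
the copies may go into different bins. Our main task is to build groups of unit
fractions that have prescribed residues modulo certain primes and that cannot be
separated.

The construction is economical, in that a formula with $n$ clauses needs only
denominators of size $O(n^2)$. Recall that the Exponential Time Hypothesis of
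Impagliazzo and Paturi \cite{IP} asserts that for some $\gamma>0$, satisfiability
of 3-CNF formulas in $v$ variables cannot be decided in time $O(2^{\gamma v})$.

\begin{theorem}
\label{th-lower}
Assume the Exponential Time Hypothesis. There is a constant $c>0$ such that no
algorithm decides in time $O(\exp(c\sqrt N))$, for all $N$ and all
$A\subseteq\{1,\dots,N\}$ with $R(A)=2$, whether $A$ has a subset with reciprocal
sum $1$.
\end{theorem}

There may be nearly $2^N$ subsets of a set $A\subseteq\{1,\dots,N\}$, so the
square root might look like a defect of the proof. It is not.

\begin{theorem}
\label{th-upper}
Given $A\subseteq\{1,\dots,N\}$, the number of $B\subseteq A$ with $R(B)=1$ can be
computed in time $\exp((1+o(1))\sqrt N)$.
\end{theorem}

Here is the plan for the first two theorems. We turn a formula into a system of
linear equations on a graph, with an unknown for each edge and an equation for
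each vertex. The vertices are labeled with primes, and an edge from $p$ to $q$
becomes the fraction $1/pq$. By counting the primes covered by certain residue
classes, we find labels for which these fractions satisfy no accidental
congruences. Further fractions are then added, so that keeping $p$ out of the
denominator of a subsum amounts to solving the equation at $p$. Each prime
carries $\asymp\log n$ of the original constraints, which is what makes the bound
in Theorem \ref{th-lower} sharp. Finally, a reserve of very small fractions
removes the remaining primes from the denominator.

\section{Some preliminary reductions}
\label{sec-network}

By a \emph{formula} we mean a conjunction of $n$ clauses, each a disjunction of
three literals, with repetitions allowed. By repeating clauses we may always
suppose that $n$ is large.

A \emph{network} is a finite simple graph whose vertices are divided into
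\emph{nodes} and \emph{terminals}. Each terminal has just one neighbor, which is
a node. For each node $v$ and each edge $e$ at $v$ there is an integer weight
$w(v,e)$, and we require that $\sum_{e\ni v}w(v,e)=0$. A \emph{solution} of the
network is a choice of $x_e\in\{0,1\}$ for each edge $e$, such that
\begin{equation}
\label{eq-node}
\sum_{e\ni v}w(v,e)x_e=0\qquad\hbox{for every node }v.
\end{equation}
Note that taking every $x_e=1$ gives a solution. The value of a solution at a
terminal is its value on the edge at that terminal.

Fix disjoint, nonempty finite sets $T,F$. We say that a network with terminals
$T\cup F$ \emph{encodes} a formula $\Phi$ if
\begin{enumerate}
\item[(i)] every solution is constant on $T$ and constant on $F$, and
\item[(ii)] $\Phi$ is satisfiable if and only if some solution is $1$ on $T$ and
$0$ on $F$.
\end{enumerate}

\begin{prop}
\label{prop-sparse}
Given a formula with $n$ clauses, one can construct in polynomial time a network
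that encodes it and has $8n+|T|+|F|$ nodes, where each node $v$ has degree at
most $7$ and $\sum_{e\ni v}|w(v,e)|\le10$.
\end{prop}

\begin{proof}
Consider a clause in the variables $\xi_1,\xi_2,\xi_3\in\{0,1\}$. Let
$\epsilon_i=-1$ if the $i$th literal is negated and $\epsilon_i=1$ otherwise, and
let $\nu$ be the number of negated literals. The number of true literals is
$\nu+\sum\epsilon_i\xi_i$. With two new unknowns $s,s'$ belonging to this clause,
and two unknowns $t,f$ shared by all of the clauses, form the equation
\begin{equation}
\label{eq-clause}
\epsilon_1\xi_1+\epsilon_2\xi_2+\epsilon_3\xi_3-s-s'+(\nu-1)t+\nu f=0.
\end{equation}
When $t=1$ and $f=0$, it can be solved for $s,s'\in\{0,1\}$ exactly when the
clause is true. Its seven coefficients have sum $(3-2\nu)-2+(\nu-1)+\nu=0$, and
their absolute values have sum at most $10$.

For each clause take a node, and join it to seven new nodes, one for each term of
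\eqref{eq-clause}. The weights at the clause node are the coefficients in
\eqref{eq-clause}, and each of the seven new nodes is called a \emph{copy} of the
unknown in its term. Also join each terminal in $T$ to a new copy of $t$, and each
terminal in $F$ to a new copy of $f$. Then, for each unknown, connect its copies
by a path.

A copy has degree $1$, $2$, or $3$, and accordingly we give it the weights $(0)$,
$(1,-1)$, or $(1,1,-2)$. In each case \eqref{eq-node} says that the edges at this
node have the same value. So the solutions of the network correspond to the
solutions in $\{0,1\}$ of the equations \eqref{eq-clause}, with the value $t$ on
$T$ and the value $f$ on $F$.
\end{proof}

There will not be enough primes to give one to each of these nodes, so we merge
them in groups. This way of grouping the vertices of a sparse graph is known from
other sharp lower bounds, see Cygan et al.\ \cite{CF}. For the rest of the paper,
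let
\[
h=\Big\lfloor\frac{\log n}{30}\Big\rfloor,\qquad d=7h.
\]
Since $11\cdot3^7<8^7<e^{15}$, we have
\begin{equation}
\label{eq-small}
11^h3^d\le8^d\le\sqrt n.
\end{equation}

\begin{prop}
\label{prop-dense}
Given a formula with $n$ clauses, $n$ large, one can construct in polynomial time
a network that encodes it and has $O(n)$ edges and at most $9n/h$ nodes, where
each node $v$ has degree at most $d$ and $\sum_{e\ni v}|w(v,e)|<11^h$.
\end{prop}

\begin{proof}
Start with the network of Proposition \ref{prop-sparse} and with
$\lfloor9n/h\rfloor$ empty classes. Place the nodes one at a time, putting $v$ in
a class that
\begin{enumerate}
\item[(a)] has fewer than $h$ members,
\item[(b)] contains no node at distance $1$ or $2$ from $v$, and
\item[(c)] is not joined by an edge to a class containing a neighbor of $v$.
\end{enumerate}
These conditions rule out at most $(8n+|T|+|F|)/h$ classes, $49$ classes, and $49h$
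classes, respectively. So for large $n$ there is always a class available.

By (b), no edge lies within a class, and no two neighbors of a node are in the
same class. Together with (c), this shows that there is never more than one edge
between two classes. Thus, contracting each nonempty class to a single node gives
a simple graph with the same edges as before, and with degrees at most $7h$.

If a class consists of $v_0,v_1,\dots$, give an edge $e$ at $v_i$ the weight
$11^iw(v_i,e)$ at the new node. These weights have sum $0$, and their absolute
values have sum at most $10(1+11+\dots+11^{h-1})<11^h$. Let $S_i$ be the left side
of \eqref{eq-node} at $v_i$. As $|S_i|\le10$, the new equation
$\sum_i11^iS_i=0$ holds if and only if every $S_i$ is $0$. So the two networks have
the same solutions.
\end{proof}

\section{Arithmetic tools: one equation for each prime}
\label{sec-primes}

Suppose now that the terminals are primes, and fix an even number $K$ divisible by
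all of them. Let $P=400Kn$, and let $\cP$ be the set of primes $p\in(P,2P]$ with
$p\equiv-1\pmod K$. By the prime number theorem for a fixed progression,
$|\cP|\sim P/(\varphi(K)\log P)$ as $n\to\infty$. Hence, for large $n$,
\begin{equation}
\label{eq-supply}
|\cP|\ge10n/h,\qquad|\cP|=o(P).
\end{equation}
In a congruence modulo $p$, we write $1/q$ for the inverse of $q$. We say that
primes $q_1,\dots,q_r$, all different from $p$, are \emph{independent modulo $p$}
if
\[
\frac{\epsilon_1}{q_1}+\dots+\frac{\epsilon_r}{q_r}\not\equiv0\pmod p
\]
whenever $\epsilon_1,\dots,\epsilon_r\in\{-1,0,1\}$ are not all $0$.

\begin{lemma}
\label{lem-label}
Take the network of Proposition \ref{prop-dense}, and let each terminal be its
own label. For large $n$, one can in polynomial time label the nodes with
distinct members of $\cP$, in such a way that the neighbors of a node with label
$p$ have labels that are independent modulo $p$.
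\end{lemma}

\begin{proof}
We label one node at a time, keeping the required property for those nodes and
neighbors that have been labeled so far. Let $v$ be the next node, and let
$q_1,\dots,q_r$, where $r\le d$, be the labels already given to its neighbors. We
count the primes $p\in\cP$ that cannot be used for $v$. At most $9n/h$ of them have
been used already.

Next, $q_1,\dots,q_r$ might fail to be independent modulo $p$. Then $p$ divides one
of the fewer than $3^d$ integers
\[
q_1\cdots q_r\Big(\frac{\epsilon_1}{q_1}+\dots+\frac{\epsilon_r}{q_r}\Big).
\]
Such an integer is not $0$, since it is not divisible by $q_i$ when
$\epsilon_i\ne0$. Its absolute value is at most $d(2P)^d\le P^{2d}$, so it has at
most $2d$ prime factors in $\cP$. This accounts for at most $2d\,3^d$ primes.

Finally, $p$ might spoil the independence at a neighboring node with label
$q\in\cP$. Then $1/p$ is congruent modulo $q$ to a sum, with coefficients in
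$\{-1,0,1\}$, of the inverses of the labels already next to that node. So $p$ lies
in one of at most $3^d$ residue classes modulo $q$. Since $q>P$, each of these
classes contains at most one member of $\cP$. Summing over $q$, the classes cover
at most $d\,3^d$ members of $\cP$.

By \eqref{eq-small} we have $3d\,3^d<n/h$ for large $n$. So by \eqref{eq-supply}
some prime in $\cP$ remains, and it can be found by a direct search.
\end{proof}

We now bring in the weights. Let $M=4KP$, and let $\cM$ be the set of integers
\[
m=1+Kj,\qquad2P\le j<4P,
\]
that have no prime factor in $\cP$. Thus $P<m<M$ for $m\in\cM$. For $p\in\cP$, the
$2P$ numbers $1+Kj$ meet every residue class modulo $p$, and at most two of them
are divisible by any one member of $\cP$. It follows that
\begin{equation}
\label{eq-most}
\#\{1/m\bmod p:m\in\cM\}\ge p-2|\cP|.
\end{equation}

\begin{lemma}
\label{lem-equation}
Let $n$ be large, let $p\in\cP$, and let $q_1,\dots,q_r$ be independent modulo $p$,
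where $r\le d$. Let $w_1,\dots,w_r$ be integers with $\sum|w_i|<11^h$. One can find
in polynomial time distinct numbers $m_1,m_1',\dots,m_r,m_r'\in\cM$ with the
following property. For $x_i,z_i,z_i'\in\{0,1\}$, the congruence
\begin{equation}
\label{eq-cong}
\sum_{i=1}^r\Big(\frac{x_i}{q_i}+\frac{z_i}{m_i}+\frac{z_i'}{m_i'}\Big)\equiv0\pmod p
\end{equation}
holds if and only if $x_i=z_i=z_i'$ for every $i$ and $\sum w_ix_i=0$.
\end{lemma}

\begin{proof}
We work with residues modulo $p$. Let $\Sigma$ be the set of all sums
$\sum\epsilon_i/q_i$ with $\epsilon_i\in\{-1,0,1\}$, so that $\Sigma=-\Sigma$ and
$|\Sigma|\le3^d$. Since $11^h3^d<p$, there is a residue $\lambda$ such that
\begin{equation}
\label{eq-lambda}
j\lambda\notin\Sigma\qquad\hbox{for }0<|j|<11^h.
\end{equation}
Let $t_i=\lambda w_i-1/q_i$.

We split each $t_i$ as $u_i+u_i'$, taking $i=1,\dots,r$ in order. At step $i$, let
$\Sigma_i$ be the set of sums of sublists of
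\[
1/q_1,\dots,1/q_r,\quad u_1,u_1',\dots,u_{i-1},u_{i-1}',\quad t_{i+1},\dots,t_r.
\]
This list has at most $3d$ entries, so $|\Sigma_i|\le8^d$. We choose $u_i$, and with
it $u_i'=t_i-u_i$, so that
\begin{enumerate}
\item[(a)] $u_i$ and $u_i'$ are inverses of members of $\cM$,
\item[(b)] $u_1,u_1',\dots,u_i,u_i'$ are distinct, and
\item[(c)] neither $-u_i$ nor $-u_i'$ is in $\Sigma_i$.
\end{enumerate}
By \eqref{eq-most}, condition (a) rules out at most $4|\cP|$ values of $u_i$.
Conditions (b) and (c) rule out at most $4d+1$ and $2\cdot8^d$ values. The total is
$o(P)$, so a choice exists and can be found by a direct search. Take
$m_i,m_i'\in\cM$ with inverses $u_i,u_i'$. They are distinct by (b).

Suppose that \eqref{eq-cong} holds. If $z_i\ne z_i'$ for some $i$, take the largest
such $i$. Each later pair contributes either $0$ or its total $t_j$, so the left
side of \eqref{eq-cong} is $u_i$ or $u_i'$ plus a member of $\Sigma_i$. This
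contradicts (c). Hence $z_i=z_i'$ for every $i$, and the left side of
\eqref{eq-cong} is
\begin{equation}
\label{eq-reduced}
\sum_{i=1}^r\frac{x_i-z_i}{q_i}+\lambda\sum_{i=1}^rw_iz_i.
\end{equation}
The first sum is in $\Sigma$, so \eqref{eq-lambda} shows that the integer
$\sum w_iz_i$ is $0$. Then the first sum vanishes as well, and independence gives
$x_i=z_i$ for every $i$. The converse is clear from \eqref{eq-reduced}.
\end{proof}

\section{Arithmetic tools: clearing denominators}
\label{sec-clear}

We have little control over the prime factors of the numbers $m_i,m_i'$, so we set
aside some fractions with which to cancel them. Removing prime powers from a
denominator by means of reserved unit fractions is a method of Martin \cite{M} and
Croot \cite{C1}. A simple version based on binary expansions is enough here.

Let $\cQ$ be the set of prime powers $q$, with $1<q\le M$, that are coprime to $K$
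and to every member of $\cP$. Let $L$ be their least common multiple, and note
that every $m\in\cM$ divides $L$. Define $J$ by $2M\le2^J<4M$, and let
\[
Z=\{2^{J-i}q:q\in\cQ,\ 1\le2^i\le q\}.
\]
The members of $Z$ are even, are not powers of $2$, and lie in $[2M,4M^2]$.

\begin{lemma}
\label{lem-clear}
We have $R(Z)=o(1)$ as $n\to\infty$. Further, given a rational number $\alpha$ for
which $2^JL\alpha$ is an integer, one can find in polynomial time a set
$Z'\subseteq Z$ for which $2^J(\alpha+R(Z'))$ is an integer.
\end{lemma}

\begin{proof}
The members of $Z$ with odd part $q$ have reciprocal sum less than
$2q/(2^Jq)\le1/M$. There are $o(M)$ prime powers up to $M$, which gives the first
assertion.

The prime powers that exactly divide $L$ belong to $\cQ$. So by partial fractions
there are integers $j_q$, with $0\le j_q<q$, such that
\[
2^J\alpha+\sum_{q\in\cQ}\frac{j_q}q
\]
is an integer. Put $2^{J-i}q$ in $Z'$ whenever $2^i$ occurs in the binary expansion
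of $j_q$. Then $2^JR(Z')=\sum j_q/q$, as required. Since $\log L=O(M)=O(n)$, the
computation takes polynomial time.
\end{proof}

\section{Proofs of Theorems \ref{th-np} and \ref{th-lower}}

Both theorems will follow from one reduction.

\begin{prop}
\label{prop-main}
Fix $k\ge2$ and $y\ge1$. Given a formula $\Phi$ with $n$ clauses, $n$ large, one can
construct in polynomial time a set $A$ of integers greater than $y$, with $R(A)=k$
and $\max A=O(n^2)$, such that $\Phi$ is satisfiable if and only if $A$ can be
partitioned into $k$ sets each having reciprocal sum $1$.
\end{prop}

\subsection{The constants.}
Nothing chosen in this subsection depends on $\Phi$. We may assume that $y\ge4$.
Fix a prime $g>y$ and an integer $j_0$ with $2^{j_0}\ge y$, and let
$\delta=2^{-j_0}\le1/4$. The reciprocals of the primes tend to $0$ and have a
divergent sum, so the finite subsums of any tail are dense in $[0,\infty)$. We can
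therefore choose, one after another, pairwise disjoint finite sets $T,F,U,V$ of
primes greater than $g$, such that
\begin{gather}
\frac12<R(T)<\frac34,\qquad\frac12<R(F)<\frac34,\label{eq-TF}\\
1-\delta<R(T)+R(U)<1,\label{eq-U}\\
2-\delta-\frac1g<R(T\cup F\cup U\cup V)<2-\delta.\label{eq-V}
\end{gather}
For the last step, note that $R(T\cup F\cup U)<7/4\le2-\delta$. Let
\[
K=2g\prod_{\ell\in T\cup F}\ell.
\]

When $k>2$ we also need something to fill the other bins. By a theorem of van
Albada and van Lint \cite{AL} (see also Graham \cite{G}), every infinite arithmetic
progression of positive integers has a finite subset with reciprocal sum $1$. For
$i=3,\dots,k$, let $a_i$ be $K$ times the product of the members of
$U\cup V\cup E_3\cup\dots\cup E_{i-1}$, and choose a set $E_i$ of positive integers
congruent to $-1$ modulo $a_i$, with $R(E_i)=1$. The members of these sets exceed
$y$ and are coprime to $K$. The sets are disjoint from each other and from
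$T\cup F\cup U\cup V$.

We use the notation of Sections \ref{sec-network}--\ref{sec-clear} with these
choices of $T,F,K$. We take $n$ so large that $P$ exceeds all of the numbers just
chosen. In particular, $U\cup V\subseteq\cQ$.

\subsection{The fractions that encode the formula.}
Take the network given by Proposition \ref{prop-dense}, labeled as in Lemma
\ref{lem-label}. Apply Lemma \ref{lem-equation} at each node, where $p$ is the
label of the node, the $q_i$ are the labels of its neighbors, and the $w_i$ are its
weights. This attaches two numbers $m_{p,e},m'_{p,e}\in\cM$ to each edge $e$ at the
node.

If the edge $e$ joins two nodes with labels $p,q$, let
\[
Y_e=\{pq,\ pm_{p,e},\ pm'_{p,e},\ qm_{q,e},\ qm'_{q,e}\}.
\]
If $e$ joins a node with label $p$ to a terminal $\ell$, let
\[
Y_e=\{p\ell,\ pm_{p,e},\ pm'_{p,e},\ \ell\}.
\]
All of the numbers listed, over all edges, are distinct. Indeed, the graph is
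simple, no member of $\cM$ is divisible by a label, and the members of $\cM$ used
at any one node are distinct. Let $Y$ be the union of the sets $Y_e$. For a choice
$x$ of values $x_e\in\{0,1\}$, let $Y(x)$ be the union of those $Y_e$ with $x_e=1$.

Apart from $T\cup F$, the set $Y$ consists of $O(1)$ numbers greater than $P$ and
$O(n)$ numbers greater than $P^2$. Thus,
\begin{equation}
\label{eq-light}
R(Y\setminus(T\cup F))=o(1).
\end{equation}

\begin{lemma}
\label{lem-code}
Let $B\subseteq Y$. The reduced denominator of $R(B)$ is divisible by no label if
and only if $B=Y(x)$ for a solution $x$ of the network. In this case $L\,R(B)$ is an
integer.
\end{lemma}

\begin{proof}
Let $x_e=1$ if the product of the two labels on $e$ belongs to $B$, and let $x_e=0$
otherwise.

Let $p$ be the label of a node. In the notation of Lemma \ref{lem-equation}, the
multiples of $p$ in $Y$ are the numbers $pq_i,pm_i,pm_i'$, and none of them is
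divisible by $p^2$. So $p$ does not divide the denominator of $R(B)$ exactly when
\eqref{eq-cong} holds, where $x_i,z_i,z_i'$ record which of these numbers are in
$B$. By that lemma, this means that $x$ satisfies \eqref{eq-node} at this node, and
that for each edge $e$ at the node, each of $pm_{p,e}$ and $pm'_{p,e}$ is in $B$ just
when $x_e=1$.

Now let $\ell$ be a terminal, joined by the edge $e$ to a node with label $p$. The
multiples of $\ell$ in $Y$ are $\ell$ and $p\ell$. We have
$1/\ell+1/p\ell=(p+1)/p\ell$, and $\ell\mid p+1$. So $\ell$ does not divide the
denominator of $R(B)$ exactly when $B$ contains both or neither of these numbers,
that is, when $\ell\in B$ just when $x_e=1$.

This proves the first assertion. Each member of $Y$ is a product of labels and at
most one member of $\cM$, and the members of $\cM$ divide $L$. This gives the second
assertion.
\end{proof}

\subsection{Making the total exact.}
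Let $D=\{2^j:j_0<j\le J\}$. Then $R(D)=\delta-2^{-J}$, and every multiple of $2^{-J}$
in $[0,\delta)$ is the reciprocal sum of a subset of $D$. Let
\[
A_0=Y\cup U\cup V\cup Z\cup D.
\]
This is a disjoint union: the first three sets consist of odd numbers, the only
primes in $Y$ are the terminals, and the members of $Z$ are even but not powers
of~$2$. No member of $A_0$ is divisible by $g$.

Since taking every $x_e=1$ gives a solution, Lemma \ref{lem-code} shows that
$L\,R(Y)$ is an integer. Hence so is $2^JL\,R(A_0)$. Apply Lemma \ref{lem-clear} with
$\alpha=gR(A_0)$, getting a set $Z_1\subseteq Z$. Write $gZ_1=\{gz:z\in Z_1\}$, and
let
\[
\rho=2-R(A_0)-R(gZ_1).
\]
Then $g\rho=2g-\alpha-R(Z_1)$ is a multiple of $2^{-J}$. By \eqref{eq-light} and
Lemma \ref{lem-clear},
\[
\rho=2-\delta-R(T\cup F\cup U\cup V)+o(1),
\]
so \eqref{eq-V} gives $0<g\rho<1$ for large $n$. Thus $g\rho=\sum_{j\in I}2^{-j}$ for
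some $I\subseteq\{1,\dots,J\}$. The disjoint union
\[
A_1=A_0\cup gZ_1\cup\{2^jg:j\in I\}
\]
then has $R(A_1)=2$. Finally, let
\[
A=A_1\cup E_3\cup\dots\cup E_k.
\]
This union is disjoint too, since the members of the sets $E_i$ are odd and less
than $P$, while the only such members of $A_1$ are in $T\cup F\cup U\cup V$.

We have $R(A)=k$, every member of $A$ exceeds $y$, and $\max A\le4gM^2=O(n^2)$. The
whole construction takes time polynomial in $n$. We also note that
\begin{equation}
\label{eq-private}
\hbox{no member of $A\setminus Y$ is divisible by a label.}
\end{equation}

\subsection{Completing the proofs.}

\begin{proof}[Proof of Proposition \ref{prop-main}]
Suppose that $\Phi$ is satisfiable, and let $x$ be a solution of the network that is
$1$ on $T$ and $0$ on $F$. Let $\alpha=R(Y(x)\cup U)$. By Lemma \ref{lem-code},
$L\alpha$ is an integer. So Lemma \ref{lem-clear} gives a set $Z_2\subseteq Z$ for
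which
\[
\beta=1-\alpha-R(Z_2)
\]
is a multiple of $2^{-J}$. We have $\beta=1-R(T)-R(U)+o(1)$, so by \eqref{eq-U},
$0<\beta<\delta$ for large $n$. Choose $D'\subseteq D$ with $R(D')=\beta$. Then
\[
B=Y(x)\cup U\cup Z_2\cup D'
\]
has $R(B)=1$, and the sets $B,A_1\setminus B,E_3,\dots,E_k$ form the required
partition.

Conversely, suppose that $A$ is partitioned into $k$ sets with reciprocal sum $1$.
Let $B$ be one of them that meets $T$. Since $R(B)$ is an integer, it follows from
\eqref{eq-private} that no label divides the denominator of $R(B\cap Y)$. By Lemma
\ref{lem-code}, $B\cap Y=Y(x)$ for a solution $x$. This solution is constant on $T$,
so it is $1$ there. It is also constant on $F$. If it were $1$ on $F$, then $B$ would
contain $T\cup F$, and \eqref{eq-TF} would give $R(B)>1$. So $x$ is $0$ on $F$, and
$\Phi$ is satisfiable.
\end{proof}

A proposed partition can be checked in polynomial time by exact arithmetic, so the
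problem in Theorem \ref{th-np} is in NP. The set in Proposition \ref{prop-main} has
polynomial length when written in unary, and satisfiability of our formulas is
NP-complete \cite{GJ}. This proves Theorem \ref{th-np}.

For Theorem \ref{th-lower} we use the sparsification lemma of Impagliazzo, Paturi,
and Zane \cite{IPZ}. It shows that, under the Exponential Time Hypothesis, there is
some $\gamma>0$ such that satisfiability of 3-CNF formulas with $n$ \emph{clauses}
cannot be decided in time $O(e^{\gamma n})$. Apply Proposition \ref{prop-main} with
$k=2$ and $y=1$, getting $A\subseteq\{1,\dots,Cn^2\}$ for an absolute constant $C$.
As $R(A)=2$, the formula is satisfiable if and only if $A$ has a subset with
reciprocal sum $1$. Thus Theorem \ref{th-lower} holds with $c=\gamma/\sqrt C$.

\section{A matching algorithm}
\label{sec-upper}

It remains to prove Theorem \ref{th-upper}. As in the algorithm of Martin and Shi
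\cite{MS}, we use the fact that a large prime power must cancel among the
denominators that it divides. We combine this with dynamic programming.

Let
\[
\Lambda=\operatorname{lcm}(1,2,\dots,\lfloor\sqrt N\rfloor)
\prod_{p\le N^{1/3}}p^{\lfloor\log N/\log p\rfloor}.
\]
The logarithm of the product is at most $N^{1/3}\log N$, so the prime number theorem
gives $\log\Lambda=(1+o(1))\sqrt N$.

Suppose that $a\le N$ and $a\nmid\Lambda$. Then some prime power $p^e$ exactly
dividing $a$ does not divide $\Lambda$, so that $p>N^{1/3}$ and $p^e>\sqrt N$. There
is only one such $p$. We have $e\le2$, and the coprime numbers $p^{e-1}$ and $a/p^e$
are at most $\sqrt N$. Hence $a\mid p\Lambda$. Let $A_p$ be the set of $a\in A$ that
give rise to $p$ in this way, and let $A_*$ be the set of $a\in A$ that divide
$\Lambda$.

For $B\subseteq A$ we have
\[
\Lambda R(B)=\Lambda R(B\cap A_*)+\sum_p\Lambda R(B\cap A_p).
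\]
The first term on the right is an integer, and the term belonging to $p$ has
denominator $1$ or $p$. So if $R(B)=1$, then
\begin{equation}
\label{eq-block}
\Lambda R(B\cap A_p)\hbox{ is an integer for every }p.
\end{equation}

We process $A_*$, and then the sets $A_p$ one at a time. After each set we keep a
table that gives, for $0\le i\le\Lambda$, the number of subsets $B$ of the elements
processed so far that satisfy \eqref{eq-block} and have $R(B)=i/\Lambda$. At the
start the table counts only the empty set. To process an element $a\in A_*$, add to
the table its shift by $\Lambda/a$. To process $A_p$, copy the table into one
indexed by the multiples of $1/p\Lambda$ in $[0,1]$, with zeros in the new places.
For each $a\in A_p$ in turn, add to this table its shift by $p\Lambda/a$. Then keep
only the entries at multiples of $1/\Lambda$. Throughout, entries shifted past the
end of the table are discarded.

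At the end, the entry at $i=\Lambda$ is the number of $B\subseteq A$ with $R(B)=1$.
We have performed $O(N^2\Lambda)$ operations on integers of $O(N)$ bits, which
proves Theorem \ref{th-upper}.

\begin{remark}
For fixed $k$, one can keep track of the sums of $k-1$ disjoint subsets at once.
This decides the problem in Theorem \ref{th-np}, for $A\subseteq\{1,\dots,N\}$, in
time $\exp((k-1+o(1))\sqrt N)$.
\end{remark}

\section{Some closing remarks}

Since $R(A)=k$ in Theorem \ref{th-np}, we may just as well ask that each of the $k$
parts have reciprocal sum at least $1$. So bin covering with unit fractions is also
strongly NP-hard. The same goes for minimizing the makespan on two identical
machines when the processing times are unit fractions.

The algorithm of Section \ref{sec-upper} depends on the bins being filled exactly.
If $A\subseteq\{1,\dots,N\}$ and $R(A)$ is very slightly less than $2$, a packing
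into two bins need not satisfy \eqref{eq-block}. Theorem \ref{th-lower} gives a lower
bound for the general two-bin problem, but we do not know whether that problem can
be solved in time $\exp(O(\sqrt N))$.

Finally, the members of our sets exceed any fixed bound $y$, but the sets $T$ and $F$
stay fixed as $N$ grows. It would be interesting to know whether Theorem
\ref{th-np} remains true for sets contained in $(N^\theta,N]$, for some fixed
$\theta>0$.

\begin{thebibliography}{99}

\bibitem{AL}
P. J. van Albada and J. H. van Lint, Reciprocal bases for the integers,
\emph{Amer. Math. Monthly} \textbf{70} (1963), 170--174.

\bibitem{BLT}
A. Bar-Noy, R. E. Ladner, and T. Tamir, Windows scheduling as a restricted version
of bin packing, \emph{ACM Trans. Algorithms} \textbf{3} (2007), no.~3, Art.~28.

\bibitem{B}
T. F. Bloom, On a density conjecture about unit fractions (with an appendix by
T.~F. Bloom and B. Mehta), \emph{J. Eur. Math. Soc.} \textbf{27} (2025), 4563--4589.

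\bibitem{CGJ}
E. G. Coffman, Jr., M. R. Garey, and D. S. Johnson, Bin packing with divisible item
sizes, \emph{J. Complexity} \textbf{3} (1987), 406--428.

\bibitem{C1}
E. S. Croot III, On unit fractions with denominators in short intervals,
\emph{Acta Arith.} \textbf{99} (2001), 99--114.

\bibitem{C2}
E. S. Croot III, On a coloring conjecture about unit fractions,
\emph{Ann. of Math. (2)} \textbf{157} (2003), 545--556.

\bibitem{CF}
M. Cygan, F. V. Fomin, A. Golovnev, A. S. Kulikov, I. Mihajlin, J. Pachocki, and
A.~Soca\l a, Tight lower bounds on graph embedding problems,
\emph{J. ACM} \textbf{64} (2017), no.~3, Art.~18.

\bibitem{GJ}
M. R. Garey and D. S. Johnson, \emph{Computers and Intractability}, W. H. Freeman,
San Francisco, 1979.

\bibitem{G}
R. L. Graham, On finite sums of unit fractions,
\emph{Proc. London Math. Soc. (3)} \textbf{14} (1964), 193--207.

\bibitem{IP}
R. Impagliazzo and R. Paturi, On the complexity of $k$-SAT,
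\emph{J. Comput. System Sci.} \textbf{62} (2001), 367--375.

\bibitem{IPZ}
R. Impagliazzo, R. Paturi, and F. Zane, Which problems have strongly exponential
complexity?, \emph{J. Comput. System Sci.} \textbf{63} (2001), 512--530.

\bibitem{M}
G. Martin, Dense Egyptian fractions,
\emph{Trans. Amer. Math. Soc.} \textbf{351} (1999), 3641--3657.

\bibitem{MS}
G. Martin and Y. Shi, An algorithm for Egyptian fraction representations with
restricted denominators, arXiv:2107.05076.

\bibitem{W}
D. Wojtczak, On strong NP-completeness of rational problems, in
\emph{Computer Science -- Theory and Applications (CSR 2018)}, Springer, 2018;
arXiv:1802.09465.

\end{thebibliography}

\end{document}
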